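\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\M}{\mathfrak M}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\Sone}{\mathbb S}
\newcommand{\bA}{\mathbf A}
\newcommand{\bP}{\mathbf P}
\newcommand{\bV}{\mathbf V}
\newcommand{\bY}{\mathbf Y}

\title{Coarse separation and splittings in non-amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a finitely generated non-amenable group which is coarsely separable by a family of subexponential growth either acts non-trivially on a real tree with amenable arc stabilisers, or is virtually a surface group modulo an amenable normal subgroup. When neither holds, the exponential growth rates of separating families are bounded away from zero. This extends a theorem of Bensaid, Genevois and Tessera on hyperbolic groups. The proof studies almost minimal cuts, weighted by small powers of Green functions, through their traces on the Poisson boundary. As applications, we characterise coarse separability by families of subexponential growth for groups hyperbolic relative to virtually nilpotent subgroups, for CAT(0) groups, and for graph products of infinite groups of subexponential growth.
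\end{abstract}

\tableofcontents

\section{Introduction}

When a finitely generated group splits over a subgroup, a neighbourhood of that subgroup cuts the Cayley graph into deep pieces. Stallings' theorem \cite{Sta} is a converse for finite separating sets. Further converses were found by Dunwoody--Swenson \cite{DS} for virtually polycyclic subgroups and by Papasoglu \cite{Pap} for quasi-lines in finitely presented groups, with exceptions coming from triangle groups. Bensaid--Genevois--Tessera \cite{BGT1} proposed to disregard the shape of the separating sets and to record only their volume growth. They proved that, apart from virtual surface groups, the one-ended hyperbolic groups coarsely separable by a family of subexponential growth are exactly those with a virtually cyclic splitting \cite[Theorem~1.1]{BGT2}, and they deduced a similar statement for right-angled Artin groups \cite{BGT3}. Their argument takes place in the Gromov boundary, and rests on work of Bowditch \cite{Bow} and Lazarovich--Margolis--Mj \cite{LMM}. Our main result removes the hyperbolicity assumption.

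\begin{thm}\label{thm:main}
Let $G$ be a finitely generated non-amenable group. If $G$ is coarsely separable by a family of subexponential growth, then at least one of the following holds:
\begin{itemize}
\item[\textup{(I)}] $G$ acts isometrically on an $\mathbb R$-tree, with amenable arc stabilisers and no global fixed point;
\item[\textup{(II)}] $G$ has an amenable normal subgroup $N$ such that $G/N$ is virtually a surface group.
\end{itemize}
More precisely, if \textup{(I)} and \textup{(II)} both fail, then for each Cayley graph of $G$ there is $\varepsilon>0$ such that every coarsely separating family has growth rate at least $\varepsilon$.
\end{thm}

Definitions are recalled in Section~\ref{sec:sep}; surfaces are closed and of genus at least two. The theorem covers the whole possible range of growth, since every infinite group is coarsely separated by its spheres, which grow at most exponentially. Hyperbolic triangle groups show that (II) is needed. Non-amenability cannot be dropped: the Grigorchuk group has subexponential growth and is torsion, so it satisfies neither (I) nor (II).

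\paragraph{Coarse separation and splittings.}
Question~1.2 of \cite{BGT2} asks for natural assumptions under which coarse separation forces a virtual splitting over a subgroup of subexponential growth. It turns out that an assumption on amenable subgroups suffices.

\begin{thm}\label{thm:split}
Let $G$ be a finitely generated non-amenable group whose amenable subgroups are finitely generated and have subexponential growth as subsets of $G$. The following are equivalent:
\begin{itemize}
\item[\textup{(a)}] $G$ is coarsely separable by a family of subexponential growth;
\item[\textup{(b)}] $G$ splits over an amenable subgroup, or satisfies \textup{(II)};
\item[\textup{(c)}] $G$ virtually splits over an amenable subgroup.
\end{itemize}
For \textup{(a)}$\Rightarrow$\textup{(b)}$\Rightarrow$\textup{(c)}, it is enough that amenable subgroups be finitely generated.
\end{thm}

\begin{cor}\label{cor:relhyp}
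Let $G$ be a finitely generated group that is hyperbolic relative to virtually nilpotent subgroups and is not virtually nilpotent. Then $G$ is coarsely separable by a family of subexponential growth if and only if it is virtually a surface group or splits over a subgroup that is virtually cyclic or parabolic.
\end{cor}

Without peripheral subgroups, this gives back \cite[Theorem~1.1]{BGT2}. Question~1.3 of that paper asks whether virtual splittings over virtually cyclic subgroups account for all relatively hyperbolic examples. They do not, so parabolic subgroups have to appear above. Indeed, double the compact core of a one-cusped orientable hyperbolic $3$-manifold along its boundary torus. The fundamental group of the double is hyperbolic relative to $\mathbb Z^2$ and splits over it, while its finite-index subgroups are $3$-dimensional Poincar\'e duality groups and have no virtually cyclic splitting.

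For arbitrary groups we do not obtain an equivalence. We prove neither that the tree in (I) can be chosen simplicial, nor that its arc stabilisers can be chosen of subexponential growth. In particular, we leave the following question open.

\begin{question}
Let $G$ be a finitely presented non-amenable group that is coarsely separable by a family of subexponential growth. Does $G$ virtually split over a subgroup that has subexponential growth in $G$?
\end{question}

\paragraph{Strategy.}
The minimum cuts of a finite graph are organised in a cactus \cite{DKL}, and minimum cuts of Cayley graphs lead to Stallings' theorem \cite{Dun,EP}. Our cuts are infinite, so we count their edges with a weight $f_n^{1/n}$, where $f_n$ decays exponentially. Cuts of small growth rate have finite weight. As $n\to\infty$ the weight becomes almost invariant, much as in Plante's construction of transverse measures \cite{Pla}. The traces of almost minimal cuts on the Poisson boundary then converge to an invariant cactus.

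The difficulty is that all control on growth is lost in this limit. We compensate by the choice of $f_n$. It is a Green function, strictly superharmonic for more and more random walks supported on monoids that generate non-amenable subgroups. Translating a cut by one of these walks lowers its weight on average, so an almost minimal cut must be carried away from the base point. Hence no such monoid can keep a limit cut balanced. This property, which we call \emph{tameness}, replaces the growth assumption. If the cactus has a tree-like part, tameness yields (I). If it is a single circle, the terms of order $1/n$ in the weights define an invariant cross-ratio, from which we obtain either a tree or a convergence action.

\paragraph{Further applications.}
The assumption of Theorem~\ref{thm:split} passes to finitely generated subgroups and holds in many familiar groups.

\begin{cor}\label{cor:cat}
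Let $G$ be an infinite finitely generated subgroup of a \textup{CAT(0)} group, of the mapping class group of a finite-type surface, or of $\mathrm{Out}(F_n)$. Then $G$ is coarsely separable by a family of subexponential growth if and only if it virtually splits over a virtually abelian subgroup. In particular, the latter property is a quasi-isometry invariant among these groups.
\end{cor}

We also prove a conjecture from the introduction of \cite{BGT3}, where it is stated for virtually nilpotent vertex groups.

\begin{thm}\label{thm:gp}
Let $\Gamma$ be a non-empty finite graph, and let $G$ be a graph product over $\Gamma$ of infinite finitely generated groups of subexponential growth. Then $G$ is coarsely separable by a family of subexponential growth if and only if $\Gamma$ is complete or has a separating complete subgraph, possibly empty.
\end{thm}

\section{Preliminaries}

Until Section~\ref{sec:app}, $G$ is a non-amenable group with a finite symmetric generating set $S\ni1$ and word length $|\cdot|$. An \emph{edge} is an ordered pair $(x,xs)$ with $x\in G$ and $s\in S$. For $A\subset G$, we write $A^{+r}$ for the $r$-neighbourhood of $A$, and $\partial A$ for the set of edges with exactly one endpoint in $A$.

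\subsection{Coarse separation}\label{sec:sep}

We use the definitions of \cite{BGT1,BGT2}.

\begin{definition}
A family $\mathcal Z$ of subsets of $G$ \emph{coarsely separates} $G$ if there is $L\ge0$ with the following property. For each $R$, some $Z\in\mathcal Z$ is such that two distinct components of $G\setminus Z^{+L}$ contain points at distance at least $R$ from $Z$. The \emph{growth rate} of $\mathcal Z$ is
\[
\limsup_{r\to\infty}\frac1r\log\sup_{z\in Z\in\mathcal Z}|B(z,r)\cap Z|,
\]
and $\mathcal Z$ has \emph{subexponential growth} if this rate is zero.
\end{definition}

Coarse separability by a family of subexponential growth is a quasi-isometry invariant. Splittings are always assumed non-trivial. If a finite-index subgroup of a finitely generated group splits over $H$, then $H$ coarsely separates the group, as one sees from an orbit map to the Bass--Serre tree.

\subsection{Cuts and the Poisson boundary}

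Let $\mu$ be the uniform probability measure on $S$, and let $(X_k)$ be the $\mu$-random walk started at $1$. Let $(\mathbb B,\nu)$ be its Poisson boundary and $X_\infty\in\mathbb B$ its boundary point \cite{KV}. We denote by $\M$ the measure algebra of $\mathbb B$, with the complete metric $\nu(E\triangle F)$. It is the algebra of shift-invariant events of the walk. Relations between subsets of $\mathbb B$ are understood modulo null sets. For $E\in\M$ we have
\begin{gather}
\nu(E)=\sum_s\mu(s)\nu(sE),\qquad\text{hence}\qquad \nu(gE)\le|S|^{|g|}\nu(E),\label{eq:stat}\\
\nu(X_k^{-1}E)=\mathbb P(X_\infty\in E\mid X_1,\dots,X_k)\longrightarrow \mathbf 1_E(X_\infty)\quad\text{almost surely}.\label{eq:mart}
\end{gather}
Set
\[
u(E)=\nu(E)\,\nu(E^c).
\]
We call $E$ \emph{proper} if $u(E)>0$, and write $\M^*$ for the space of proper sets. By \eqref{eq:mart}, a proper set has translates of measure arbitrarily close to $0$ and to $1$. Passing from one to the other by generators and using \eqref{eq:stat}, we see that
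\begin{equation}\label{eq:bal}
\text{every proper set has a translate whose measure lies in }\Big[\frac1{2|S|},\frac12\Big].
\end{equation}

Let $\mathsf g(x)=\sum_{k\ge0}\mu^{*k}(x)$ be the Green function. Call $A\subset G$ a \emph{cut} if $\sum_{(x,y)\in\partial A}\mathsf g(x)<\infty$. This sum bounds the expected number of times the walk crosses $\partial A$, so almost surely the walk eventually stays in $A$ or in $A^c$. Let $\hat A\in\M$ be the event that it eventually stays in $A$. Cuts form a $G$-invariant Boolean algebra, and $A\mapsto\hat A$ is an equivariant Boolean homomorphism. The walk crosses $\partial A$ with probability at least $\min\{\nu(\hat A),1-\nu(\hat A)\}$, so
\begin{equation}\label{eq:green}
u(\hat A)\le\sum_{(x,y)\in\partial A}\mathsf g(x).
\end{equation}

A finitely supported function $\pi\colon G\to[0,\infty)$ acts on functions by $(\pi f)(x)=\sum_g\pi(g)f(gx)$. We write $\|\pi\|$ for its operator norm on $\ell^2(G)$. By Kesten's theorem, $\rho:=\|\mu\|<1$. Thus $\mu^{*k}(x)\le\rho^k$ and $\mathsf g(x)\le\rho^{|x|}/(1-\rho)$.

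\begin{lemma}\label{lem:cuts}
Assume that $G$ is coarsely separated by families of arbitrarily small growth rate. Then for every $\theta>0$ there is a cut $A$ such that $\hat A$ is proper and $\sum_{(x,y)\in\partial A}e^{-\theta|x|}<\infty$.
\end{lemma}

\begin{proof}
We may assume that $\rho e^{\theta}<1$. Take a separating family $\mathcal Z$ of growth rate less than $\theta/4$, with constant $L$. There is $C$ such that $|B(x,r)\cap Z^{+(L+1)}|\le Ce^{\theta r/2}$ for all $x\in G$, $r\ge0$ and $Z\in\mathcal Z$. A walk started at distance at least $R$ from $Z$ therefore meets $Z^{+L}$ with probability at most $\sum_{k\ge R-L}C\rho^ke^{\theta k/2}$. Fix $R$ making this less than $1$. Choose $Z$ and points $x_1,x_2$ at distance at least $R$ from $Z$, in distinct components of $G\setminus Z^{+L}$, and let $A$ be the component of $x_1$. The edges of $\partial A$ lie in $Z^{+(L+1)}$, so the series converges and $A$ is a cut. Finally, $\nu(x_1^{-1}\hat A)>0$ and $\nu(x_2^{-1}\hat A)<1$.
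\end{proof}

\subsection{Tame sets}

\begin{definition}
A proper set $E$ is \emph{tame} if every submonoid $M\subset G$ with $\inf_{g\in M}u(gE)>0$ generates an amenable subgroup.
\end{definition}

Let $\T$ be the countable collection consisting of
\begin{itemize}
\item the finitely generated submonoids of $G$ that generate non-amenable subgroups;
\item the sets $\{t^kst^{-k}:k\ge0\}$, where $s,t\in G$ freely generate a free group.
\end{itemize}
Amenability is a local property, so a proper set $E$ is tame as soon as $\inf_{g\in T}u(gE)=0$ for all $T\in\T$.

\begin{lemma}\label{lem:diffuse}
Every $T\in\T$ supports finitely supported probability measures of arbitrarily small norm.
\end{lemma}

\begin{proof}
If $T$ is the monoid generated by a finite set $\Sigma$, let $\tau$ be uniform on $\Sigma\cup\{1\}$. If $\|\tau\|$ were $1$, uniform convexity would give almost invariant vectors in $\ell^2(G)$ for the non-amenable group $\langle\Sigma\rangle$. So $\|\tau\|<1$, and we take convolution powers of $\tau$. A set of the second kind is a basis of a free subgroup, and the uniform measure on $m\ge2$ of its elements has norm $2\sqrt{m-1}/m$ by \cite{AO}.
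\end{proof}

\subsection{Cactus families}

The \emph{corners} of $E,F\in\M$ are the four intersections of $E$ or $E^c$ with $F$ or $F^c$. We say that $E$ and $F$ \emph{cross} if no corner is null. This is an open condition.

\begin{definition}
A \emph{cactus family} is a non-empty $G$-invariant subset $\F\subset\M^*$, stable under complementation, such that:
\begin{itemize}
\item[(C1)] if $E,F\in\F$ cross, then their corners belong to $\F$;
\item[(C2)] for all $E_1,E_2,E_3\in\F$, one of the following sets is null:
\[
E_1\cap E_2\cap E_3,\quad E_1\cap E_2^c\cap E_3^c,\quad E_1^c\cap E_2\cap E_3^c,\quad E_1^c\cap E_2^c\cap E_3.
\]
\end{itemize}
A \emph{component} of $\F$ is a connected component, not reduced to a vertex, of the graph on $\F$ whose edges are the crossing pairs.
\end{definition}

Condition (C2) is the weak compatibility of Bandelt--Dress \cite{BD}. The next lemma adapts the circular structure of crossing minimum cuts \cite{DKL} to our setting. Let $\Sone=\mathbb R/\mathbb Z$. An \emph{arc} is an open interval $(a,b)\subset\Sone$ with $a\ne b$, and it is a \emph{$D$-arc} if $a,b\in D$.

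\begin{lemma}\label{lem:circle}
Let $\C$ be a component of a cactus family $\F$. There is a set $D\subset\Sone$, with closure $K$, and a measure-preserving Boolean embedding into $\M$ of the algebra generated by the $K$-arcs, such that the following hold. We identify $K$-arcs with their images, and call the components of $\Sone\setminus K$ \emph{gaps}.
\begin{itemize}
\item[\textup{(i)}] Every member of $\C$ is a $D$-arc, every $D$-arc belongs to $\F$, and every member of $\F$ that crosses a $K$-arc belongs to $\C$. In particular, a gap lies in the closure of $\F$ and crosses no member of $\F$.
\item[\textup{(ii)}] The stabiliser of $\C$ acts on $\Sone$ by homeomorphisms that preserve $D$ and induce its given action on $K$-arcs.
\item[\textup{(iii)}] If $E\in\C$, if $F\in\M^*$ crosses no $K$-arc, and if $E\subset F$, then $E\subset U\subset F$ for the complement $U$ of some gap.
\end{itemize}
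\end{lemma}

\begin{proof}
Call a partition of $\mathbb B$ into $k\ge4$ cyclically ordered non-null blocks \emph{circular} if all proper unions of consecutive blocks belong to $\F$. We picture such a union, or its complement, as a chord between two of the $k$ division points. The corners of a crossing pair form a circular partition. We claim that if $E\in\F$ crosses a chord of a circular partition $V_1,\dots,V_k$, then cutting the blocks along $E$ gives a circular partition, compatible with the old cyclic order, in which $E$ is a chord.

Label a block $+$ if it meets $E$, and $-$ if it meets $E^c$. By (C2), applied to $E$ and two chords, no four distinct blocks carry the labels $+,-,+,-$ in cyclic order. If no block has both labels, $E$ is therefore already a chord. Otherwise, say that $V_1$ has both. Then $V_2,\dots,V_k$ contain no pattern $+,-,+$ or $-,+,-$, and both labels occur among them because $E$ crosses a chord. There are at least three of these blocks. So, up to exchanging the signs, they read $+\cdots+-\cdots-$, with at most one doubly labelled block, located at the change of sign. We can thus order the halves of the doubly labelled blocks so that $E$ becomes a chord $pq$. It crosses an old chord $ab$. If $c\ne p,q$ is an old division point, then $ca$ or $cb$ crosses $pq$, so $pc$ and $qc$ belong to $\F$ by (C1). This proves the claim.

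By induction, each finite connected subset $\mathcal E\subset\C$ with at least two elements generates a circular partition, whose division points are the endpoints of the members of $\mathcal E$. Its cyclic order is canonical up to reversal, since by (C2) the union of two blocks belongs to $\F$ only when they are consecutive. These partitions can therefore be drawn compatibly on $\Sone$, each block being an arc of length equal to its measure. Let $D$ be the set of all division points, and extend the embedding to $K$-arcs by continuity.

An element stabilising $\C$ permutes these partitions. It thus induces a bijection of $D$ which preserves or reverses the cyclic order, and which is bi-Lipschitz by \eqref{eq:stat}. Extending it continuously to $K$ and affinely to the gaps gives (ii).

If $F\in\F$ crosses a $K$-arc, it crosses a chord of the partition generated by some $\mathcal E$. By the claim, $F$ is a chord with endpoints of members of $\mathcal E$ strictly on both sides. Since $\mathcal E$ is connected, $F$ crosses one of its members. This gives (i).

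For (iii), let $U$ be the largest $K$-arc with $E\subset U\subset F$. If $U^c$ is not a gap, a point of $K$ divides it into arcs $U_1$ and $U_2$. By maximality, both meet $F^c$. Three corners of $U_i$ and $F$ are then non-null, so the fourth, $U_i\cap F$, is null. Hence $F=U$. But $U^c$ contains a point of $K$ in its interior, and so does $E\subset U$, because $E$ is crossed by a $D$-arc. So $F$ crosses a $K$-arc, a contradiction.
\end{proof}

\section{Proof of the main theorem}

Throughout this section, we assume that $G$ is coarsely separated by families of arbitrarily small growth rate. We have to prove that (I) or (II) holds. We fix a non-principal ultrafilter on $\mathbb N$; all limits and asymptotic estimates in the variable $n$ are taken along it.

\subsection{Almost minimal cuts}

List the members of $\T$ as $T_1,T_2,\dots$, each one infinitely often, and fix $\kappa\in(1,1/\rho)$. By Lemma~\ref{lem:diffuse}, there are finitely supported probability measures $\tau_j$ on $T_j$ such that $q:=\kappa\rho+\sum_j j\|\tau_j\|<1$. Define
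\[
\pi_n=\kappa\mu+\sum_{j\le n}j\,\tau_j,\qquad f_n=\sum_{k\ge0}\pi_n^k\,\mathbf 1_{\{1\}}.
\]
Then $\pi_nf_n\le f_n$. If $\pi_n$ is supported in the ball of radius $R_n$, we obtain
\begin{equation}\label{eq:super}
\kappa\,\mu f_n\le f_n,\qquad j\,\tau_jf_n\le f_n\quad(j\le n),\qquad \mathsf g(x)\le f_n(x)\le\frac{q^{|x|/R_n}}{1-q}.
\end{equation}
The first inequality implies $f_n(gx)\le|S|^{|g|}f_n(x)$, uniformly in $n$.

For a set $Y$ of edges, put $v_n(Y)=\sum_{(x,y)\in Y}f_n(x)^{1/n}$. Since $v_n(Y)^n\ge\sum_{(x,y)\in Y}\mathsf g(x)$, every $A$ with $v_n(\partial A)<\infty$ is a cut. Let $m_n$ be the infimum of $v_n(\partial A)^n/u(\hat A)$ over all cuts $A$ with $\hat A$ proper. It is at least $1$ by \eqref{eq:green}, and it is finite by Lemma~\ref{lem:cuts} and \eqref{eq:super}. We work with the normalised weight $w_n=m_n^{-1/n}v_n$. For every cut $A$ and every set $Y$ of edges,
\begin{equation}\label{eq:w}
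w_n(\partial A)^n\ge u(\hat A),\qquad |S|^{-|g|/n}w_n(Y)\le w_n(gY)\le|S|^{|g|/n}w_n(Y).
\end{equation}

\begin{lemma}\label{lem:jensen}
Let $\pi=\kappa^k\mu^{*k}$ with $k\ge1$, or $\pi=j\tau_j$ with $j\le n$. If $0<w_n(Y)<\infty$, then
\[
\sum_g\pi(g)\,w_n(gY)^n\le w_n(Y)^n.
\]
\end{lemma}

\begin{proof}
Let $p$ be the probability measure on $Y$ proportional to $w_n$. By Jensen's inequality,
\[
\Big(\frac{w_n(gY)}{w_n(Y)}\Big)^n=\Big(\int\Big(\frac{f_n(gx)}{f_n(x)}\Big)^{1/n}dp(x,y)\Big)^n\le\int\frac{f_n(gx)}{f_n(x)}\,dp(x,y).
\]
Sum against $\pi$ and use $\pi f_n\le f_n$.
\end{proof}

\begin{definition}
A sequence of cuts $\bA=(A_n)$ is \emph{tight} if $\hat A_n$ converges to a proper set $E$, called the \emph{limit} of $\bA$, and if the \emph{excess}
\[
e(\bA)=\lim_n\, n\log w_n(\partial A_n)
\]
is less than $+\infty$.
\end{definition}

By \eqref{eq:w}, a tight sequence with limit $E$ satisfies
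\begin{equation}\label{eq:excess}
e(\bA)\ge\log u(E),\qquad w_n(\partial A_n)=1+\frac{e(\bA)}n+o\Big(\frac1n\Big).
\end{equation}
Operations on sequences are performed termwise. Complements and translates of tight sequences are tight.

\begin{prop}\label{prop:tight}
The following hold.
\begin{itemize}
\item[\textup{(i)}] Tight sequences exist.
\item[\textup{(ii)}] Let $\bA,\bA'$ be tight, with limits $E,E'$. If $E\cap E'$ and $E\cup E'$ are proper, then $\bA\cap\bA'$ and $\bA\cup\bA'$ are tight, and
\[
e(\bA\cap\bA')+e(\bA\cup\bA')\le e(\bA)+e(\bA').
\]
\item[\textup{(iii)}] Let $\bA$ be tight, with limit $E$. For all $T\in\T$ we have $\inf_{g\in T}e(g\bA)=-\infty$, and hence $\inf_{g\in T}u(gE)=0$. Moreover, there are $g_k\in G$ such that $e(g_k\bA)\to-\infty$ and $\nu(g_kE)\to0$.
\item[\textup{(iv)}] The limits of tight sequences form a cactus family of tame sets.
\end{itemize}
\end{prop}

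\begin{proof}
(i) Choose cuts $A_n$ with $t_n:=\nu(\hat A_n)\in(0,\frac12]$ and $w_n(\partial A_n)^n\le(1+\frac1n)u(\hat A_n)$. By \eqref{eq:w} and Lemma~\ref{lem:jensen}, for all $k\ge1$,
\begin{equation}\label{eq:var}
\sum_g\mu^{*k}(g)\,u(g\hat A_n)\le\Big(1+\frac1n\Big)\kappa^{-k}u(\hat A_n).
\end{equation}
For $k=1$, the left side is at least $t_n-|S|t_n^2$ by \eqref{eq:stat}. Hence $\lim t_n\ge(1-\kappa^{-1})/|S|>0$. For general $k$, by \eqref{eq:mart} and the symmetry of $\mu$, the left side is the squared $L^2$-distance from $\mathbf 1_{\hat A_n}(X_\infty)$ to its conditional expectation given $X_1,\dots,X_k$. So all these indicator functions lie within $\kappa^{-k/2}$ of the unit ball of a finite-dimensional space depending only on $k$. They therefore form a precompact set, and $\hat A_n$ converges. Its limit is proper, so $(A_n)$ is tight.

(ii) Comparing the contributions of each edge gives
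\[
w_n(\partial(A_n\cap A_n'))+w_n(\partial(A_n\cup A_n'))\le w_n(\partial A_n)+w_n(\partial A_n').
\]
The right side is $2+O(1/n)$, and each term on the left is at least $1-O(1/n)$ by \eqref{eq:w}. So both terms are $1+O(1/n)$, and \eqref{eq:excess} gives the inequality.

(iii) Passing to the limit in Lemma~\ref{lem:jensen}, we get
\[
\sum_g\tau_j(g)\exp e(g\bA)\le\frac1j\exp e(\bA),\qquad \mathbb E\big[\exp e(X_k^{-1}\bA)\big]\le\kappa^{-k}\exp e(\bA).
\]
The first inequality proves the first assertion, since $T=T_j$ for infinitely many $j$. The second shows that $e(X_k^{-1}\bA)\to-\infty$ almost surely, while $\nu(X_k^{-1}E)\to0$ with positive probability by \eqref{eq:mart}.

(iv) Only (C2) remains. Given three cuts, form the four intersections that appear in (C2). An edge joining two of them lies in the boundary of two of the three cuts, and an edge leaving one of them lies in the boundary of at least one. So the total weight of the four boundaries is at most that of the three. If the limits of three tight sequences violated (C2), then \eqref{eq:w} and \eqref{eq:excess} would give $4\le3$.
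\end{proof}

\subsection{From cactus families to trees}

We will apply the following statement to two different families.

\begin{thm}\label{thm:tree}
Let $\F$ be a cactus family of tame sets. Then either $G$ satisfies \textup{(I)}, or $\F$ consists of a single component, which has no gap.
\end{thm}

The proof uses the alternative between contraction and an invariant measure that is familiar from one-dimensional dynamics; compare \cite{Mar,Nav} and, for trees, \cite{Lev}. We begin with the case of a line.

\begin{lemma}\label{lem:line}
Let a finitely generated group $H$ act on $\mathbb R$ by increasing homeomorphisms. Assume that $H_J=\langle h\in H: hJ\subset J\rangle$ is amenable for every non-degenerate compact interval $J$. Then $H$ is amenable.
\end{lemma}

\begin{proof}
If the action is trivial, then $H=H_J$. Otherwise, we restrict it to a component of the complement of the global fixed set, and so assume that there is no global fixed point. As $H$ is finitely generated, some compact interval meets every orbit, so there is a minimal non-empty closed invariant set. If this set is discrete, then $[H,H]$ fixes it pointwise and lies in some $H_J$, and we are done. If not, we collapse the closures of its complementary intervals. This preserves the hypothesis and makes the action minimal.

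If every element acts trivially or freely, then $[H,H]$ acts trivially by H\"older's theorem, and we conclude as before. Otherwise, the powers of some element shrink a non-degenerate compact interval $J$ to a point. By minimality, every non-empty open set contains a translate of $J$. If the interiors of $J$ and $gJ$ meet, choose $h$ with $hJ\subset J\cap g^{-1}J$. Then $h$ and $gh$ lie in $H_J$, hence so does $g$. These elements $g$ generate $H$, because the translates of the interior of $J$ cover the connected space $\mathbb R$.
\end{proof}

Let $\F$ be as in Theorem~\ref{thm:tree}. Let $\N$ consist of the proper sets that lie in the closure of $\F$ and cross no member of $\F$. It is closed in $\M^*$, stable under $G$ and complementation, and contains all gaps. No two of its members cross. We will use two immediate consequences of the definition of crossing.
\begin{itemize}
\item Two non-crossing sets that are close enough to a given proper set are comparable for inclusion.
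\item Let $P\subsetneq E\subsetneq Q$ be proper. If $F$ is close enough to $E$ and crosses neither $P$ nor $Q$, then $P\subsetneq F\subsetneq Q$.
\end{itemize}

\begin{lemma}\label{lem:amen}
\textup{(i)} Let $P\subsetneq E\subsetneq Q$ belong to $\N$. The elements $g$ such that $P\subset gP\subset gQ\subset Q$ or $P\subset gQ^c\subset gP^c\subset Q$ generate an amenable group.

\textup{(ii)} The stabiliser of every $W\in\N$ is amenable.
\end{lemma}

\begin{proof}
(i) These elements form a monoid. A set $F\in\F$ close to $E$ satisfies $P\subset F\subset Q$, so $u(gF)\ge\nu(P)\nu(Q^c)$ on this monoid. We conclude by tameness of $F$.

(ii) If $W\in\F$, this follows from tameness. Suppose next that $W$ is not isolated in $\N$. Replacing $W$ by $W^c$ if necessary, we find $P_k\in\N$ with $P_k\subsetneq W$ and $P_k\to W$. Let $h_1,\dots,h_m$ stabilise $W$. For large $k$, each $h_iP_k$ is comparable with $P_k$. After inverting some of the $h_i$, we have $h_iP_k\supset P_k$ for all $i$. Since $P_k\subsetneq P_l\subsetneq W$ for large $l$, the group $\langle h_1,\dots,h_m\rangle$ is amenable by (i).

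Suppose finally that $W\notin\F$ is isolated in $\N$. Take a ball $O$ around $W$ that contains no other member of $\N$, and in which non-crossing sets are comparable. Up to complementation, $W$ lies in the closure of $\F_0=\{E\in\F\cap O:E\subsetneq W\}$. Each $E\in\F_0$ lies in a component, as $E\notin\N$. Lemma~\ref{lem:circle}(iii) gives a gap $U^c$ of that component with $E\subset U\subset W$, and $U=W$ since $U\in\N\cap O$. If $E,E'\in\F_0$ were in distinct components, with $E\subset E'$ say, the same lemma would give $U\in\N\cap O$ with $U\subset E'\subsetneq W$, which is impossible. So $\F_0$ lies in a single component $\C$. An element stabilising $W$ sends the members of $\F_0$ closest to $W$ into $\F_0$, so it stabilises $\C$. Thus the stabiliser of $W$ acts on the arc $W\subset\Sone$.

Let $J$ be a non-degenerate compact interval in this arc, and choose a $D$-arc $E$ with $J\subset E\subset W$. If $hW=W$ and $hJ\supset J$, then $J\subset hE\subset W$. By tameness of $E$, these elements $h$ generate an amenable group, which is also generated by their inverses. By Lemma~\ref{lem:line}, every finitely generated orientation-preserving subgroup of the stabiliser is amenable. Hence so is the stabiliser.
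\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
If $\N$ is empty, then every member of $\F$ lies in a component and there are no gaps. By Lemma~\ref{lem:circle}(i) and (iii), there is only one component. From now on we assume that $\N\ne\emptyset$, and we prove (I).

Two members of $\N$ with measure in $[\frac1{2|S|},\frac12]$ are disjoint or comparable. By Ramsey's theorem, any sequence of such sets has a monotone, hence convergent, subsequence. They thus form a compact set, which meets every orbit by \eqref{eq:bal}. Call $\bar E=\{E,E^c\}$, for $E\in\N$, a \emph{wall}. By Zorn's lemma, there is a minimal non-empty closed invariant set of walls $\Lambda$. In what follows, all walls belong to $\Lambda$.

A wall $\bar P\ne\bar E$ lies \emph{on the side $E$} of $\bar E$ if $E$ contains $P$ or $P^c$. It lies on exactly one side. Two distinct walls can be written $\bar P,\bar Q$ with $P\subsetneq Q$, uniquely up to replacing $(P,Q)$ by $(Q^c,P^c)$. They bound the \emph{interval}
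\[
I=[\bar P,\bar Q]=\{\bar E\in\Lambda:P\subset E\subset Q\}.
\]
These sets $E$ form a chain, which $\nu$ identifies with a compact subset of $\mathbb R$. The set $I^\circ=I\setminus\{\bar P,\bar Q\}$ is open in $\Lambda$, and consists of the walls having $\bar P$ and $\bar Q$ on opposite sides. A set of walls is \emph{convex} if it contains the interval between any two of its members, that is, if it lies on one side of each wall outside it. The union of two intersecting convex sets is convex. We also note:
\begin{equation}\label{eq:double}
\text{for walls $V\ne V'$, there is $g\in G$ with } gV\in[V,gV']^\circ\cap[V',gV']^\circ.
\end{equation}
Indeed, write $V=\bar P$ and $V'=\bar Q$ with $P\subsetneq Q$, and choose $g$ with $\nu(gP^c)<\min\{\nu(P),\nu(Q^c)\}$. Then $V$ and $V'$ lie on the side $gP$ of $gV$, whereas $gV'$ lies on the side $gP^c$.

Call an interval $J$ \emph{contractible} if $J^\circ\ne\emptyset$ and every non-empty open subset of $\Lambda$ contains a translate of $J$.

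\medskip\noindent
\emph{Case 1: there is an isolated wall or a contractible interval.} We first partition $\Lambda$ into open convex \emph{pieces}, permuted transitively by $G$ with amenable stabilisers. If a wall is isolated, then $\Lambda$ is a single discrete orbit by minimality. The singletons are then suitable pieces, by Lemma~\ref{lem:amen}(ii).

If $J$ is contractible, then $H=\langle g:gJ\subset J\rangle$ is amenable by Lemma~\ref{lem:amen}(i). Whenever $gJ^\circ$ meets $J^\circ$, we can choose $h$ with $hJ\subset J^\circ\cap g^{-1}J^\circ$, and so $g=(gh)h^{-1}\in H$. Conversely, such elements $g$ generate $H$. It follows that the open set $HJ^\circ$ is convex, and is disjoint from its translates by elements outside $H$. Its translates cover $\Lambda$ by minimality, and we take them as pieces.

Define a graph on the set of pieces by joining two of them when no wall of a third piece separates them. By compactness, an interval meets finitely many pieces, and consecutive ones are adjacent. So the graph is connected. As $G$ is not amenable, there are walls $V,V'$ in distinct pieces. Take $g$ as in \eqref{eq:double}, and let $Y$ be the piece of $gV$. The wall $gV'$ and at least one of $V,V'$ lie outside $Y$, on opposite sides of $gV$. Hence $Y$ is a cut vertex of the graph, and by transitivity so is every piece.

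Now $G$ acts on the block tree of this graph, that is, the incidence graph between its cut vertices and its blocks. Edge stabilisers preserve a piece, so they are amenable. No piece is fixed. A fixed block would contain all the pieces, which is impossible since there is a cut vertex. This proves (I).

\medskip\noindent
\emph{Case 2: there is no isolated wall and no contractible interval.} We imitate the construction of Haar measure. Let $J$ be an interval with $J^\circ\neq\emptyset$. For a convex subset $C$ of an interval, let $(C:J)$ be the maximal number of pairwise disjoint translates of $J$ in $C$. This number is finite: otherwise some translates of $J$ would shrink to a wall, and $J$ would be contractible by minimality. If $C$ is partitioned into convex sets $C_1,\dots,C_m$, then
\begin{equation}\label{eq:add}
0\le(C:J)-\sum_i(C_i:J)\le m-1.
\end{equation}

Since no wall is isolated, there are intervals $J_n$ with $J_n^\circ\ne\emptyset$ that shrink to a wall. By minimality, each non-empty open set contains a translate of $J_n$ for large $n$. Thus $(I:J_n)\to\infty$ whenever $I^\circ\ne\emptyset$. Fix such an interval $I_0$, and set
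\[
\ell(C)=\lim_n\frac{(C:J_n)}{(I_0:J_n)}.
\]
This function is invariant, monotone, zero on singletons, and additive by \eqref{eq:add}. It is finite, because every interval is covered by finitely many translates of $I_0^\circ$. Exchanging the roles of the two intervals shows that $\ell(I)>0$ whenever $I^\circ\ne\emptyset$. Moreover, a wall $V$ of an interval $I$ has convex neighbourhoods in $I$ of arbitrarily small length. Indeed, for each $m$ there are $m$ distinct translates of $V$ in $I_0^\circ$, so a small enough neighbourhood has $m$ disjoint translates in $I_0$.

Put $d(V,V')=\ell([V,V'])$ and $d(V,V)=0$. Given four walls $V_1,\dots,V_4$, sort the other walls by the partition that they induce on these four. The class of each non-trivial partition is a convex subset of an interval, and $d(V_i,V_j)$ is the sum of the lengths of the classes separating $V_i$ from $V_j$. As walls do not cross, at most one of the three partitions into pairs occurs. So $d$ restricts to a tree pseudometric on any four walls. The metric quotient of $\Lambda$ therefore spans an $\mathbb R$-tree, on which $G$ acts isometrically \cite[Section~2.4]{Chi}.

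The map from an interval $[V,V']$ to the corresponding segment of the tree is monotone and continuous, and it identifies consecutive walls. Hence it is onto. All but countably many walls of the interval are accumulated from both sides. Such a wall $W$ is at positive distance from every other wall $W'$, since $[W,W']^\circ\ne\emptyset$. Every non-degenerate arc of the tree contains the image of such a wall. Its pointwise stabiliser then preserves this wall, and is amenable by Lemma~\ref{lem:amen}(ii).

If there were a global fixed point, some union of two orbits of walls would have finite positive diameter $\Delta$. Choose $V,V'$ in this union with $d(V,V')>2\Delta/3$, and take $g$ as in \eqref{eq:double}. Then
\[
2\Delta\ge d(V,gV')+d(V',gV')=d(V,gV)+d(V',gV)+2d(V,V')\ge3d(V,V'),
\]
a contradiction. So (I) holds.
\end{proof}

\subsection{The circular case}

By Proposition~\ref{prop:tight} and Theorem~\ref{thm:tree}, we may now assume that $G$ acts on $\Sone$, and that the limits of tight sequences are exactly the $D$-arcs for a dense invariant set $D\subset\Sone$. Every arc is an element of $\M^*$, and two arcs cross exactly when their endpoints alternate. We first extract a cross-ratio from the excess.

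\begin{lemma}\label{lem:marks}
There is a $G$-set, whose elements we call \emph{marks}, with an equivariant surjection onto $D$, and there is a symmetric real function $e(\alpha,\beta)$ on pairs of marks over distinct points, such that:
\begin{itemize}
\item[\textup{(i)}] if $\alpha,\beta$ lie over $a,b$, then $e(\alpha,\beta)\ge\log u((a,b))$;
\item[\textup{(ii)}] if $\bA$ is tight with limit $(a,b)$, then $e(\alpha,\beta)\le e(\bA)$ for some marks $\alpha,\beta$ over $a,b$;
\item[\textup{(iii)}] for marks over four distinct points in cyclic order, the quantity
\[
[\alpha,\beta,\gamma,\delta]=e(\alpha,\gamma)+e(\beta,\delta)-e(\alpha,\delta)-e(\beta,\gamma)
\]
is non-negative and $G$-invariant.
\end{itemize}
\end{lemma}

\begin{proof}
Consider sequences $\bY=(Y_n)$ of sets of edges whose \emph{mass} $|\bY|=\lim w_n(Y_n)$ is finite. We identify two of them when their symmetric difference has mass zero. By \eqref{eq:w}, $G$ preserves mass, and the quantity
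\[
\sigma(g,\bY)=\lim_n\, n\big(w_n(gY_n)-w_n(Y_n)\big)
\]
satisfies $|\sigma(g,\bY)|\le|g|\,|\bY|\log|S|$. It is additive in $\bY$, so it respects our identification. If $\bA$ is tight, then $|\partial\bA|=1$ and $e(g\bA)=e(\bA)+\sigma(g,\partial\bA)$.

Let $\bA,\bA'$ be tight with crossing limits. Their corners $\bV_1,\dots,\bV_4$, listed in cyclic order, are tight. Let $\bY_{ij}$ consist of the edges between $\bV_i$ and $\bV_j$. From
\[
|\partial\bV_i|+|\partial\bV_{i+1}|=|\partial(\bV_i\cup\bV_{i+1})|+2|\bY_{i,i+1}|
\]
we get $|\bY_{i,i+1}|=\frac12$, and then $|\bY_{13}|=|\bY_{24}|=0$.

Now let the limit of $\bA$ have endpoints $a$ and $c$. Choose a tight $\bA'$ whose limit contains $a$ and does not contain $c$ in its closure. Let $\partial_a\bA$ consist of the edges of $\partial\bA$ with both endpoints in $\bA'$. By the above, it has mass $\frac12$. It does not depend on $\bA'$: if $\bA''$ is another choice, then so is $\bA'\cap\bA''$, and the latter gives a common subset of mass $\frac12$. Using the complement of $\bA'$ at $c$, we see that $\partial\bA=\partial_a\bA\sqcup\partial_c\bA$. We call the pair $(a,\partial_a\bA)$ the \emph{mark of $\bA$ over $a$}. Marks are all the pairs obtained in this way.

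Corners inherit marks. Indeed, let $\bV$ be a corner of $\bA$ and $\bA'$ whose limit has $a$ as an endpoint. Computed with $\bA'$, the set $\partial_a\bA$ lies in $\partial\bV$. Computed with a tight sequence whose limit is a small arc around $a$, it lies inside that sequence. Hence $\partial_a\bA\subset\partial_a\bV$, and equality holds because the masses agree.

By taking corners, we can therefore move one endpoint of a tight sequence to any prescribed point of $D$, distinct from the other endpoint, while keeping the mark at the other endpoint. Given marks $\alpha,\beta$ over distinct points, we can thus realise them on two tight sequences with crossing limits, and a corner of these carries both. Let $e(\alpha,\beta)$ be the infimum of the excesses of tight sequences with marks $\alpha$ and $\beta$.

Assertion (ii) is clear, and (i) follows from \eqref{eq:excess}. Non-negativity in (iii) follows from Proposition~\ref{prop:tight}(ii), since corners inherit marks. Finally,
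\[
e(g\alpha,g\beta)=e(\alpha,\beta)+\sigma(g,\alpha)+\sigma(g,\beta),
\]
and the terms in $\sigma$ cancel in the cross-ratio.
\end{proof}

As usual, a positive cross-ratio defines a geodesic current; compare \cite{Ota}. The space of arcs is locally compact, and a set of arcs is relatively compact exactly when $u$ is bounded away from zero on it. For arcs $P\subset Q$, let $\langle P,Q\rangle$ be the compact set of arcs $C$ with $P\subset C\subset Q$.

\begin{lemma}\label{lem:current}
There is a Radon measure $\Omega$ on the space of arcs, invariant under $G$ and under complementation, with the following property. Let $\bP_k$ be tight sequences with $e(\bP_k)\to-\infty$, whose limits $P_k$ shrink to a point $z$. Then $\Omega(\langle P_k,Q\rangle)\to\infty$ for every $D$-arc $Q\ni z$.
\end{lemma}

\begin{proof}
Four marks over points $a,b,c,d$ in cyclic order determine a \emph{marked box} $R=[a,b]\times[c,d]$, which is the set $\langle(b,c),(a,d)\rangle$. Write $[R]$ for their cross-ratio. It is non-negative, and additive under subdivision of either side. So $[R']\le[R]$ whenever $R'$ lies in the interior of $R$, whatever the marks.

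Choose one mark over each point of $D$, and increasing finite sets $D_k\subset D$ with dense union. At the centre of each elementary box $R$ of the grid $D_k$, place a mass $[R]$. These measures are uniformly bounded on compact sets. Let $\Omega$ be a vague limit point. By monotonicity, every marked box satisfies
\[
\Omega(\operatorname{int}R)\le[R]\le\Omega(R).
\]
So the measure of an open box is the supremum of $[R]$ over the marked boxes that it contains. This determines $\Omega$, which therefore inherits the symmetries of the cross-ratio.

Write $P_k=(b_k,c_k)$ and $Q=(a,d)$, and fix marks $\alpha,\delta$ over $a,d$. By Lemma~\ref{lem:marks}, for large $k$,
\[
\Omega(\langle P_k,Q\rangle)\ge\log u((a,c_k))+\log u((b_k,d))-e(\alpha,\delta)-e(\bP_k).
\]
The first three terms on the right stay bounded.
\end{proof}

For an arc $E$, let $\iota(E)$ be the $\Omega$-measure of the set of arcs crossing $E$.

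\begin{prop}\label{prop:short}
If $\iota$ is finite on some arc, then $G$ satisfies \textup{(I)}.
\end{prop}

\begin{proof}
We first show that an arc $E$ with $\iota(E)<\infty$ is tame. Suppose that $\inf_{g\in T}u(gE)=\eta>0$ for some $T\in\T$. Take a tight sequence $\bP$ with limit $P\subset E$, and elements $g_k\in T$ with $e(g_k\bP)\to-\infty$. Then $u(g_kP)\to0$. After passing to a subsequence, $g_kE$ converges to an arc and $g_kP$ shrinks to a point. Let $Q$ be a $D$-arc containing the closure of the limit arc. For large $k$, an arc in $\langle g_kP,Q\rangle$ either crosses $g_kE$, or is contained in it, or contains it. Hence
\[
\Omega(\langle g_kP,Q\rangle)\le\iota(E)+\Omega(\langle P,E\rangle)+\Omega(\{C\subset Q:\nu(C)\ge\eta\})<\infty,
\]
which contradicts Lemma~\ref{lem:current}.

The function $\iota$ is invariant, and lower semicontinuous by Fatou's lemma. By \eqref{eq:bal}, it attains its minimum. If two arcs $E,F$ cross, then every arc crosses at least as many of $E,F$ as of $E\cap F,E\cup F$. So $\iota(E\cap F)+\iota(E\cup F)\le\iota(E)+\iota(F)$. Also, (C2) holds for all arcs, because it holds for $D$-arcs. The minimisers of $\iota$ therefore form a cactus family $\F'$ of tame sets.

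By Theorem~\ref{thm:tree}, it remains to exclude that $\F'$ is a single component with no gap. In that case, $\F'$ would have circular partitions with arbitrarily small blocks. These blocks are arcs of our circle, and so are the unions of consecutive blocks. So $\F'$ would be dense in the space of arcs, and $\iota$ would be bounded. However, Proposition~\ref{prop:tight}(iii) provides $P_k$ and $Q$ as in Lemma~\ref{lem:current}. An arc with one endpoint in $P_k$ and the other outside the closure of $Q$ crosses every member of $\langle P_k,Q\rangle$. Thus $\iota$ is unbounded.
\end{proof}

A group of homeomorphisms of $\Sone$ is a \emph{convergence group} if every sequence in it has a subsequence $(g_k)$ of one of the following two kinds. Either $g_k$ and $g_k^{-1}$ converge uniformly to homeomorphisms, or there are points $z,z'$ such that $g_k\to z'$ locally uniformly off $z$ and $g_k^{-1}\to z$ locally uniformly off $z'$. Discreteness is not required.

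\begin{prop}\label{prop:long}
If $\iota$ is infinite on every arc, then $G$ acts on $\Sone$ as a convergence group.
\end{prop}

\begin{proof}
Call $z\in\Sone$ \emph{long} if $\Omega(\{C:z\in C\subset Q\})=\infty$ for some arc $Q\ni z$. As $\Omega$ is finite on compact sets, this does not depend on $Q$. For the same reason, it is equivalent to $\Omega(\{C\ni z:\nu(C)\le\frac12\})=\infty$.

We claim that all points are long. If two points $a\ne b$ were not long, then $\iota((a,b))$ would be finite, by invariance of $\Omega$ under complementation. So a point $z$ that is not long is unique, hence fixed by $G$. Apply the last assertion of Proposition~\ref{prop:tight}(iii) to a tight sequence with limit $P\ni z$. The resulting arcs $g_kP$ contain $z$ and shrink to it, so $z$ is long by Lemma~\ref{lem:current}. This proves the claim.

Let $(g_k)$ be a sequence in $G$. If both $(g_k)$ and $(g_k^{-1})$ are equicontinuous, the Arzel\`a--Ascoli theorem gives a subsequence of the first kind. Otherwise, after passing to a subsequence and possibly to inverses, there are arcs $P_k$ shrinking to a point $z$ with $\inf_k\nu(g_kP_k)>0$. Since $z$ is long, Fatou's lemma gives, for every arc $Q\ni z$,
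\[
\Omega(\langle g_kP_k,g_kQ\rangle)=\Omega(\langle P_k,Q\rangle)\longrightarrow\infty.
\]
As $\Omega$ is finite on compact sets, $\nu(g_kQ^c)\to0$. Along a further subsequence, $g_k$ thus converges to some point $z'$, locally uniformly off $z$. It follows that $g_k^{-1}\to z$ locally uniformly off $z'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:short} and~\ref{prop:long}, we may assume that $G$ acts on $\Sone$ as a convergence group. The kernel $N$ of this action fixes a tame set, so it is amenable. Let $G^+$ be the orientation-preserving subgroup. Every orientation-preserving convergence group of the circle is topologically conjugate to a subgroup of $\mathrm{PSL}_2(\mathbb R)$. This is due to Tukia, Gabai and Casson--Jungreis in the discrete case \cite{Tuk,Gab,CJ}, and to Hinkkanen otherwise \cite{Hin}. So we may regard $G^+/N$ as a non-amenable subgroup of $\mathrm{PSL}_2(\mathbb R)$.

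Suppose that it is not discrete. Non-trivial proper connected Lie subgroups of $\mathrm{PSL}_2(\mathbb R)$ have solvable normalisers, so it is dense. By \cite[Theorem~1.1]{BG}, a dense subgroup of a connected semisimple real Lie group contains a dense free subgroup of rank two. Elliptic elements form an open set, so this free subgroup contains a non-trivial elliptic element. It also contains an element that does not commute with it. Lift these two elements to $t$ and $s$ in $G$. Then $T=\{t^kst^{-k}:k\ge0\}$ belongs to $\T$, and its image in $\mathrm{PSL}_2(\mathbb R)$ is relatively compact. Thus $\inf_{g\in T}u(gE)>0$ for every arc $E$, contradicting Proposition~\ref{prop:tight}(iii).

So $G^+/N$ is a finitely generated non-elementary Fuchsian group. If it is cocompact, then (II) holds. Otherwise $G/N$ is infinite and virtually free. It then acts on a tree with finite stabilisers and no global fixed point, and (I) holds.
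\end{proof}

\section{Applications}\label{sec:app}

\subsection{Splittings}

We use the following corollary of the Main Theorem of Guirardel \cite{Gui}.

\begin{thm}[\cite{Gui}]\label{thm:gui}
Let a finitely generated group $G$ act minimally and without global fixed point on an $\mathbb R$-tree. Assume that arc stabilisers are finitely generated, satisfy the ascending chain condition, and are not properly contained in conjugates of themselves. Then the tree is a line, or $G$ splits over an extension of a cyclic group by an arc stabiliser.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Assume (a). By Theorem~\ref{thm:main}, to prove (b) we may assume that (I) holds, and we pass to the minimal subtree. An increasing union of amenable subgroups is amenable, hence finitely generated. So amenable subgroups satisfy the ascending chain condition. In particular, none is properly contained in a conjugate of itself. The tree is not a line, since $G$ is not amenable. Theorem~\ref{thm:gui} therefore gives a splitting over an amenable subgroup.

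If (II) holds, a finite-index subgroup of $G$ maps onto a surface group with amenable kernel, and we pull back a cyclic splitting. Thus (b) implies (c). Under (c), the edge group coarsely separates $G$, and it has subexponential growth by assumption. This gives (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:relhyp}]
Amenable subgroups of $G$ are virtually cyclic or parabolic \cite{Tuk2}. Cyclic subgroups that are not parabolic are undistorted, and peripheral subgroups are finitely generated and undistorted \cite{Osi}. So $G$ is not amenable, and its amenable subgroups are finitely generated and have polynomial growth in $G$. Hence Theorem~\ref{thm:split} applies. An amenable normal subgroup of $G$ is finite, so (II) means that $G$ is virtually a surface group.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cat}]
In each of the ambient groups, amenable subgroups are finitely generated, virtually abelian and undistorted. See \cite{AB,Cap} and \cite[Chapter~II.7]{BH} for CAT(0) groups, \cite{McC,BLM,FLM} for mapping class groups, and \cite{BFH1,BFH2,Wig} for $\mathrm{Out}(F_n)$. This property passes to $G$. If $G$ is not amenable, we apply Theorem~\ref{thm:split}. Otherwise $G$ is virtually $\mathbb Z^k$ with $k\ge1$, and both conditions hold.
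\end{proof}

\subsection{Graph products}

\begin{proof}[Proof of Theorem~\ref{thm:gp}]
For an induced subgraph $\Gamma'\subset\Gamma$, let $G_{\Gamma'}$ be the subgroup generated by its vertex groups. It is a retract of $G$. If $\Gamma'$ is complete, then $G_{\Gamma'}$ has subexponential growth in $G$. Otherwise it contains a free product of two infinite groups, and is not amenable. So if $\Gamma$ is complete, the spheres form a separating family of subexponential growth. If a complete subgraph $\Gamma'$ separates $\Gamma$, then $G$ splits over $G_{\Gamma'}$, which is a separating set of subexponential growth.

Assume now that $\Gamma$ is not complete and has no separating complete subgraph. Then no vertex has a complete link, so every vertex group $G_v$ commutes with a non-amenable subgroup. By Theorem~\ref{thm:main}, it suffices to exclude (I) and (II).

Under (II), each vertex group centralises a non-elementary subgroup of $G/N$. It thus fixes at least three points of the boundary circle, and acts trivially on it. Then $G$ acts trivially on this circle, which is absurd.

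Under (I), we adapt the argument for relative splittings in \cite[Section~4.3]{BGT2}. The centraliser of a hyperbolic element preserves its axis, so it is amenable. Hence all elements of $G_v$ are elliptic. Being finitely generated, $G_v$ has a non-empty fixed subtree $Y_v$. The subtrees of adjacent vertices intersect, since their groups commute. As there is no global fixed point, Helly's theorem gives vertices $v,v'$ with $Y_v\cap Y_{v'}=\emptyset$. In the interior of the segment joining these subtrees, choose a non-degenerate arc $I$ that each $Y_w$ either contains or misses. The vertices $w$ with $I\subset Y_w$ span a subgraph $\Gamma'$ that separates $v$ from $v'$. The group $G_{\Gamma'}$ fixes $I$, so it is amenable and $\Gamma'$ is complete. This is a contradiction.
\end{proof}

\end{document}
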